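\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{\textbf{Predator-prey dynamics on infinite trees:\\ the total progeny without moment assumptions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotic probability that exactly $n$ vertices are infected in the critical or subcritical chase-escape process on a supercritical Galton--Watson tree, for every offspring distribution with finite mean. This yields necessary and sufficient conditions for the tail estimates of Kortchemski, local limit theorems under the same conditions, and a formula for the subcritical constant. The proof represents the law of the infected cluster as the Green function of a Markov chain attached to an additive coagulation equation. We also prove the tail estimates predicted by Kortchemski for the birth-and-assassination process under an exponential moment condition, and show that the critical prediction can fail without it.
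\end{abstract}

\section{Introduction}

In the chase-escape process, an infection spreads along the edges of a graph and is pursued by a wave of recovery. The model goes back to Kordzakhia \cite{Kord}, and we use the version of Bordenave \cite{B08,B14}. On a tree, a slow infection dies out, but the number of vertices it reaches has a heavy tail. Kortchemski \cite{K} found this tail under moment conditions on the degrees, by coupling the process with a killed branching random walk. In this work we remove these conditions, and we estimate the point probabilities as well as the tail.

\paragraph{Chase-escape processes on Galton--Watson trees.}
Let $\mathcal T$ be a Galton--Watson tree whose offspring distribution $\nu$ has generating function $f$ and mean $d\in(1,\infty)$, and let $U$ have law $\nu$. A susceptible vertex is infected at rate $\la$ by each infected neighbor, and an infected vertex recovers at rate $1$ per recovered neighbor. Initially the root $\emptyset$ is infected and has an extra recovered parent, and all other vertices are susceptible. Let $Z$ be the number of vertices of $\mathcal T$ that are ever infected. Let $L$ be the number of their children that are never infected, which we call \emph{boundary vertices}. All probabilities are averaged over $\mathcal T$.

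By \cite{Kord,B14}, $Z$ is almost surely finite exactly when $\la\le\la_c:=2d-1-2\sqrt{d(d-1)}$, which we assume. Let $0<\rho_-\le\rho_+$ be the roots of
\begin{equation}\label{eq:roots}
\rho^2-(1-\la)\rho+\la(d-1)=0,
\end{equation}
and set $\kappa=\rho_+/\rho_-$. When $\la=\la_c$ there is a double root $\rho_\star$, and $1/\rho_\star=1+\sqrt{d/(d-1)}$. Using the work of A\"id\'ekon, Hu \& Zindy \cite{AHZ}, Kortchemski \cite[Theorem 4]{K} showed that if $\E[U^\alpha]<\infty$ for some $\alpha>2\kappa$, then
\begin{equation}\label{eq:old}
\P(Z>n)\sim\frac{1}{\rho_\star\, n\ln^2 n}\quad(\la=\la_c),\qquad\qquad \P(Z>n)\sim C_1n^{-\kappa}\quad(\la<\la_c),
\end{equation}
with an unspecified $C_1>0$. Our first result says exactly when \eqref{eq:old} holds. For $p\ge1$ and integers $l\ge1$, $l'\ge0$, put
\[
\Delta_p(l,l')=l\left((l+l'-1)^p-l^p-l'^{\,p}-p\,l^{p-1}(l'-1)\right),\qquad \Delta_p(0,l')=0 .
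\]
Throughout, $L'$ is an independent copy of $L$.

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item[(i)] Let $\la=\la_c$. For every $\theta>0$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\ln^2(x)\,\E[U\ind{U>x}]\to\theta(\theta-1)(d-1)$ as $x\to\infty$;
\item[(b)] $\P(Z>n)\sim\theta/(\rho_\star\, n\ln^2n)$;
\item[(c)] $\P(Z=n)\sim\theta/(\rho_\star\, n^2\ln^2n)$.
\end{enumerate}
\item[(ii)] Let $\la<\la_c$. Then $\P(Z>n)=O(n^{-\kappa})$ if and only if $\E[U^\kappa]<\infty$. In that case $\P(Z>n)\sim C_1n^{-\kappa}$ and $\P(Z=n)\sim\kappa C_1n^{-\kappa-1}$, where
\begin{equation}\label{eq:C1}
C_1=\frac{\E[U^\kappa]+\la\,\E[\Delta_\kappa(L,L')]}{\rho_+(d-1)^\kappa}\in(0,\infty).
\end{equation}
\item[(iii)] Let $\la<\la_c$, and let $\P(U>x)$ be regularly varying with index $-\alpha$, where $1\le\alpha<\kappa$. Then
\[
\P(Z>n)\sim\frac{\Gamma(\alpha+1)\Gamma(\kappa-\alpha)}{\rho_+(d-1)^\alpha\,\Gamma(\kappa)}\,\P(U>n),\qquad \P(Z=n)\sim\frac\alpha n\,\P(Z>n).
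\]
\end{enumerate}
\end{thm}

Thus the critical estimate in \eqref{eq:old} holds if and only if $\E[U\ind{U>x}]=o(1/\ln^2x)$, a condition strictly weaker than $\E[U\ln^2(1+U)]<\infty$. Formula \eqref{eq:C1} involves the law of $L$, in the manner of Goldie's constants \cite{G}. When $\kappa$ is an integer, it reduces to a computable polynomial in the moments of $U$. For instance,
\begin{equation}\label{eq:k2}
C_1=\frac{\E[U(U-1)]}{\rho_+(d-1)^2}\qquad\text{if }\kappa=2 .
\end{equation}
In particular $C_1$ is not determined by $\la$ and $d$, contrary to what is stated in \cite{K}.

\paragraph{Arbitrary offspring distributions.}
Theorem \ref{thm:sharp} comes from a single estimate, valid in both regimes and for every $\nu$. The function
\[
D(x)=x\bigl(1-f(1-1/x)\bigr)=\sum_{j\ge0}\P(U>j)(1-1/x)^j,\qquad x\ge1,
\]
increases to $d$. For $1<D\le d$, let $\rho_\pm(D)$ be the roots of \eqref{eq:roots} with $d$ replaced by $D$. Call a solution of
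\begin{equation}\label{eq:ode}
x\,r(x)r'(x)=r(x)^2-(1-\la)r(x)+\la(D(x)-1)
\end{equation}
on a half-line $[x_0,\infty)$ \emph{admissible} if it is non-decreasing with values in $(0,\rho_-]$. Any initial condition with $D(x_0)>1$ and $0<r(x_0)<\rho_-(D(x_0))$ gives one, because the solution cannot reach the increasing curve $\rho_-(D(x))$, on which $r'$ vanishes. Fix an admissible $r$, extend it by $r(x_0)$ on $(0,x_0]$, and set $\Phi(0)=0$ and, for $x>0$,
\[
k(x)=\frac{1-\la-r(x)}{r(x)},\qquad \Phi(x)=\exp\int_1^xk(y)\frac{dy}y,\qquad G(x)=\E\left[\frac{\Phi(U)}{\Phi(U+(d-1)x)}\right].
\]

\begin{thm}\label{thm:main}
For every offspring distribution with mean $d\in(1,\infty)$ and every $\la\in(0,\la_c]$, there is $C_0\in(0,\infty)$ such that
\[
\P(Z=n)\ \mathop{\sim}_{n\to\infty}\ C_0\,|G'(n)|,\qquad\qquad \P(Z>n)\ \mathop{\sim}_{n\to\infty}\ C_0\,G(n).
\]
If $\E[\Phi(U)]=\infty$, then $C_0=1/\rho_+$.
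\end{thm}

If $\E[\Phi(U)]<\infty$, we will see that Theorem \ref{thm:sharp} (i) with $\theta=1$, or Theorem \ref{thm:sharp} (ii), supplies the constant. In the subcritical case there is no need to solve \eqref{eq:ode}: for some $c>0$,
\begin{equation}\label{eq:Phisub}
\Phi(x)\sim c\,\exp\int_{x_0}^x\frac{\rho_+(D(y))}{\rho_-(D(y))}\,\frac{dy}{y}.
\end{equation}

Let us compare these results with what is known for related models. For killed branching random walks, the theorem of \cite{AHZ} followed the estimates of Addario-Berry \& Broutin \cite{AB} and A\"id\'ekon \cite{A}, and a local estimate of Pemantle \cite{Pem} for Bernoulli steps. Profeta \cite{Pro} obtained bounds up to constants for branching L\'evy processes, under a moment of order $\lfloor\kappa\rfloor+1$. The closest work is that of Maillard \cite{M} on the number of absorbed particles in branching Brownian motion: up to scaling, the equation \eqref{eq:H} for the generating function of $L$ is the one he studies. He obtains the critical tail when $\E[U\ln^2(1+U)]<\infty$ (Theorem 1.1 and the subsequent remarks in \cite{M}), and local estimates in both regimes when $U$ has exponential moments, by singularity analysis.

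Our starting point is Neveu's idea \cite{N} of moving the barrier to obtain a branching process. We read the resulting identity as a coagulation equation and follow the larger cluster in each merger. Tagged clusters are a classical tool for such equations \cite{DFT}, and our rule is analogous to following the locally largest cycle in \cite{BCK}. The point probabilities then come from the renewal theorem, which needs only a first moment.

\paragraph{Birth-and-assassination process.}
In this model of Aldous \& Krebs \cite{AK}, every living individual gives birth at rate $\la>0$. An individual $u$ dies $\mathcal K_u$ units of time after its parent, and the ancestor dies at time $\mathcal K_\emptyset$, where the $\mathcal K_u$ are independent copies of a positive random variable $\mathcal K$. Let $\phi(t)=\E[e^{t\mathcal K}]$, and let $N$ be the total number of individuals, including the ancestor. Kortchemski \cite[Section 3]{K} predicted that $N$ satisfies estimates of the form \eqref{eq:old}, but could not apply \cite{AHZ} because the associated branching is infinite.

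\begin{thm}\label{thm:BA}
\begin{enumerate}
\item[(i)] If $\min_{t>0}\la\phi(t)/t=1$ is attained at $t_\star$ and $\phi$ is finite near $t_\star$, then $\P(N>n)\sim t_\star/(\la\,n\ln^2n)$.
\item[(ii)] If $\la\phi(t)=t$ has two positive roots $t_-<t_+$ and $\phi$ is finite near $t_+$, then $\P(N>n)\sim Cn^{-t_+/t_-}$ for some $C>0$.
\item[(iii)] If $\min_{t>0}\la\phi(t)/t=1$ is attained at $t_\star$ and $\la\E[\mathcal Ke^{t_\star\mathcal K}]<1$, then $\E[N\ln N]<\infty$. This case occurs, and in it $\P(N>n)$ is not of order $1/(n\ln^2n)$.
\end{enumerate}
\end{thm}

We do not treat the other cases in which the relevant root is at the edge of the domain of $\phi$.

\paragraph{Structure of the paper.}
Section \ref{sec:CE} contains the proofs of Theorems \ref{thm:sharp} and \ref{thm:main}, and Section \ref{sec:BA} that of Theorem \ref{thm:BA}. Two estimates on the tagged cluster are deferred to Section \ref{sec:tech}. The letters $c,C$ denote positive constants whose values may vary.

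\section{The chase-escape process}\label{sec:CE}

\subsection{A coagulation equation}

We use the coupling of \cite[Corollary 2]{K}. Give each vertex $u$ independent exponential variables $\mathcal E_u$ and $\mathcal E'_u$, of parameters $1$ and $\la$. Put $V(\emptyset)=0$, and $V(v)=V(u)+\mathcal E_u-\mathcal E'_v$ when $v$ is a child of $u$. A vertex is infected at some time if and only if $V\ge0$ along its ancestral line.

Exploring the infected vertices one at a time, as in \cite[proof of Lemma 2]{AHZ}, gives $L=1+\sum_{i\le Z}(U_i-1)$, where the $U_i$ are i.i.d.\ with law $\nu$ and $\{Z\ge i\}$ is independent of $U_i$. The mean of $Z$ depends on $\nu$ only through $d$, and is computed in \cite[Theorem 1.4]{B14}. With Wald's identity, this gives
\begin{equation}\label{eq:means}
\E[Z]=\frac1{\rho_+},\qquad m:=\E[L]=1+\frac{\rho_-}\la,\qquad \la m=1-\rho_+ .
\end{equation}
Since $U_i\ge0$, Cram\'er's bound for lower deviations, summed over the values of $Z$, also gives
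\begin{equation}\label{eq:cramer}
\P\bigl(L\le2x,\ (d-1)Z\ge4x\bigr)\le Ce^{-cx},\qquad x>0.
\end{equation}

Let $\mu$ be the law of $(L,Z)$. For $\xi=(l,n)$ and $\xi'=(l',n')$, write $\xi\oplus\xi'=(l+l'-1,n+n')$.

\begin{lem}\label{lem:coag}
For every $\xi=(l,n)$ with $l\ge0$ and $n\ge1$,
\begin{equation}\label{eq:coag}
(1+\la l)\mu(\xi)=\nu(l)\ind{n=1}+\la\sum_{\xi'\oplus\xi''=\xi}l'\mu(\xi')\mu(\xi'').
\end{equation}
\end{lem}

\begin{proof}
Replace $\mathcal E_\emptyset$ by a parameter $t\ge0$, and let $X_t$ be the resulting value of $(L,Z)$. Then $X_0=(U,1)$, and every $V(v)$ with $v\ne\emptyset$ increases with $t$ at unit speed. Reveal the infected cluster as $t$ grows. For a boundary vertex $v$, we know nothing about its subtree, and about $\mathcal E'_v$ we know only that $V(v)<0$. By lack of memory, the numbers $-V(v)$, for $v$ in the boundary, are therefore conditionally independent exponential variables of parameter $\la$. When $V(v)$ reaches $0$, the vertex $v$ leaves the boundary and becomes the root of an independent copy of the original cluster.

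Hence $X$ is a Markov chain which jumps from $\xi'$ to $\xi'\oplus\xi''$ at rate $\la l'\mu(\xi'')$. Since $(L,Z)=X_{\mathcal E_\emptyset}$, the number $\mu(\xi)$ is the mean time spent at $\xi$ by this chain killed at rate $1$. The two sides of \eqref{eq:coag} are the mean numbers of exits from $\xi$ and of entrances to $\xi$.
\end{proof}

As $\P(U\ge2)>0$, it follows that $L$ is unbounded. Summing \eqref{eq:coag} against a bounded function $\varphi(l)$ gives
\begin{equation}\label{eq:weak}
\E[\varphi(L)]=\E[\varphi(U)]+\la\E\bigl[L\bigl(\varphi(L+L'-1)-\varphi(L)\bigr)\bigr].
\end{equation}
In particular $H(s)=\E[s^L]$ satisfies
\begin{equation}\label{eq:H}
f(s)-H(s)=\la(s-H(s))H'(s),\qquad 0<s<1.
\end{equation}
Define
\begin{equation}\label{eq:r0}
r_0(x)=\la x\bigl(1-H(1-1/x)\bigr)-\la=\la\sum_{j\ge0}\P(L>j)(1-1/x)^j-\la .
\end{equation}
By \eqref{eq:means}, $r_0$ increases to $\rho_-$. For $s=1-1/x$ we have $\la(s-H(s))=r_0/x$ and $\la H'(s)=\la+r_0-xr_0'$, so \eqref{eq:H} becomes \eqref{eq:ode}. Thus $r_0$ is admissible on some half-line.

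\subsection{The function $\Phi$}

If $r$ is admissible, then $xr'(x)$ converges by \eqref{eq:ode}, and its limit is $0$ because $r$ is bounded. So $r\uparrow\rho_-$ and $k\downarrow\kappa$. Consequently $\Phi$ is increasing, log-concave and regularly varying with index $\kappa$, and $\Phi(x)\ge x^\kappa$ for $x\ge1$. Log-concavity implies that
\begin{equation}\label{eq:mono}
G\text{ is convex and decreases to }0,\qquad x\mapsto\Phi((d-1)x)\,G(x)\text{ is non-decreasing}.
\end{equation}

A dot will denote differentiation in $t=\ln x$. When $\la=\la_c$, set
\[
\beta(t)=1-\frac{r(e^t)}{\rho_\star},\qquad \eps(t)=\frac{d-D(e^t)}{d-1}>0 .
\]
Both functions decrease to $0$. As $1-\la=2\rho_\star$ and $\la(d-1)=\rho_\star^2$, we have $k(e^t)-1=2\beta/(1-\beta)$, and \eqref{eq:ode} reads
\begin{equation}\label{eq:ric}
\eps=\beta^2+(1-\beta)\dot\beta .
\end{equation}
So $\beta>0$, and the derivative of $1/\beta+\ln\beta$ is at most $1$. For large $t$ we thus have
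\begin{equation}\label{eq:beta}
\eps\le\beta^2,\qquad \dot\beta=O(\beta^2),\qquad 1/\beta(t)\le t+O(\ln t).
\end{equation}

\begin{lem}\label{lem:prop}
The ratio of the functions $\Phi$ built from two admissible solutions has a limit in $(0,\infty)$.
\end{lem}

\begin{proof}
Distinct solutions do not meet, so let $r_1>r_2$ on a half-line. Since $\dot r_1\ge0$, we have $\la(D-1)\ge r_1(1-\la-r_1)$, whence
\[
\frac{d}{dt}\ln(r_1-r_2)=1-\frac{\la(D-1)}{r_1r_2}\le-\frac{1-\la-r_1-r_2}{r_2}.
\]
If $\la<\la_c$, the right side tends to $1-\kappa<0$. If $\la=\la_c$, it is at most $-\beta_1-\beta_2$, which is below $-3/(2t)$ for large $t$ by \eqref{eq:beta}. In both cases $r_1-r_2$, and hence $k_2-k_1$, is integrable in $t$.
\end{proof}

\subsection{Following the larger cluster}

Let $\chi(l,l')=\ind{l>l'}+\frac12\ind{l=l'}$. The \emph{tagged cluster} is the following continuous-time Markov chain $(Y_t,M_t)$. In state $\xi=(l,n)$, it meets a cluster $\xi'=(l',n')$ at rate $\la(l+l')\mu(\xi')$. It then moves to $\xi\oplus\xi'$ with probability $\chi(l,l')$, and is killed otherwise. It is also killed at rate $\rho_+$. We take the minimal chain, and all functions of it vanish after its lifetime.

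By \eqref{eq:means}, the total rate of leaving $\xi$ is $1+\la l$. The coordinate $Y$ is itself a Markov chain, and it moves from $l$ into $[l-1,2l-1]$. The coordinate $M$ increases by at least $1$ at each move. We write $\E_\nu$ for the chain started from $(U,1)$, and $\E_l$ for the chain started from $(l,0)$.

\begin{prop}\label{prop:green}
For every $\xi$, we have $\displaystyle\mu(\xi)=\E_\nu\int_0^\infty\ind{(Y_t,M_t)=\xi}\,dt$.
\end{prop}

\begin{proof}
Call the right side $\gamma(\xi)$. Counting exits and entrances,
\[
(1+\la l)\gamma(\xi)=\nu(l)\ind{n=1}+\la\sum_{\xi'\oplus\xi''=\xi}(l'+l'')\chi(l',l'')\,\gamma(\xi')\mu(\xi'').
\]
This system has a unique solution, by induction on $n$. Since $\oplus$ is symmetric and $\chi(l',l'')+\chi(l'',l')=1$, Lemma \ref{lem:coag} says that $\mu$ is a solution.
\end{proof}

Put $\sigma_a=\inf\{t\ge0:Y_t\ge a\}$, with the convention that functions of $Y_{\sigma_a}$ vanish if $\sigma_a=\infty$. Put also
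\[
g(l,n)=\E_l\int_0^\infty\ind{M_t=n}\,dt,\qquad \bar g(l,x)=\E_l\int_0^\infty\ind{Y_t>x}\,dt .
\]
The next two estimates are proved in Section \ref{sec:tech}.

\begin{prop}\label{prop:h}
There is a function $h:\mathbb Z_+\to[0,\infty)$ such that $h(l)\sim\Phi(l)$ as $l\to\infty$, $\E[h(U)]>0$, and $h(l)=\E_l[h(Y_{\sigma_a})]$ for all $l\ge0$ and $a>0$.
\end{prop}

\begin{prop}\label{prop:last}
If $l,n\to\infty$ and the ratios $n/l$ and $x/l$ stay bounded, then
\[
g(l,n)\sim\frac{d-1}{\rho_-}\cdot\frac{l^\kappa}{(l+(d-1)n)^{\kappa+1}},\qquad \bar g(l,x)\sim\frac1{\rho_+}\Bigl(\frac l{l\vee x}\Bigr)^\kappa .
\]
\end{prop}

\subsection{Total progeny for an arbitrary offspring distribution}

Along with Theorem \ref{thm:main} we prove that, with the same constant $C_0$,
\begin{equation}\label{eq:Ltail}
\P(L>x)\sim C_0\,G_L(x),\qquad\text{where }G_L(x)=\E\left[\frac{\Phi(U)}{\Phi(U\vee x)}\right].
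\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} and of \eqref{eq:Ltail}]
Set $F(x)=(d-1)/(\rho_-x\Phi(x))$. Since $h\sim\Phi$ and $\Phi$ is regularly varying, Proposition \ref{prop:last} can be written as
\begin{equation}\label{eq:last}
g(l,n)\sim h(l)F(l+(d-1)n),\qquad \bar g(l,x)\sim\frac{h(l)}{\rho_+\Phi(l\vee x)} .
\end{equation}
These equivalences hold along every sequence allowed there, so they are uniform once a bound on $n/l$ and $x/l$ is fixed.

Fix $0<\eta<(d-1)/8$, start the chain from $(U,1)$, and let $\sigma=\sigma_{\eta n}$. By Proposition \ref{prop:green}, $\P(Z=n)$ is the mean time during which $M=n$. The part of this time that precedes $\sigma$ has mean at most $\P(L<\eta n,Z=n)$, which is exponentially small by \eqref{eq:cramer}.

Next let $B=\{\sigma<\infty,\ (d-1)M_\sigma>4\eta n\}$. For large $n$, on $B$ we have $\sigma>0$, hence $Y_\sigma\le2\eta n$. The chain then stays at $(Y_\sigma,M_\sigma)$ for a mean time of at least $1/(1+2\la\eta n)$. Proposition \ref{prop:green} and \eqref{eq:cramer} give
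\[
\P_\nu(B)\le(1+2\la\eta n)\,Ce^{-c\eta n}.
\]
So the contribution of $B$ to $\P(Z=n)$ is exponentially small, and so is $\E_\nu[h(Y_\sigma)\mathbf 1_B]$.

On $\{\sigma<\infty\}\setminus B$ we have $Y_\sigma\ge\eta n$ and $n/2\le n-M_\sigma\le n$, so \eqref{eq:last} applies to $g(Y_\sigma,n-M_\sigma)$. Moreover $0\le Y_\sigma-U\le2\eta n$, so $Y_\sigma+(d-1)(n-M_\sigma)$ is within $4\eta n$ of $U+(d-1)n$. Uniformly on this event,
\[
g(Y_\sigma,n-M_\sigma)=\bigl(1+O(\eta)+o(1)\bigr)\,h(Y_\sigma)\,F(U+(d-1)n).
\]
Now apply the Markov property at $\sigma$, and use $\E_\nu[h(Y_\sigma)\mid U]=h(U)$. Since $\E[h(U)]>0$, the quantity $\E[h(U)F(U+(d-1)n)]$ decays at most polynomially, so the exponentially small errors are negligible. Letting $n\to\infty$ and then $\eta\to0$, we obtain
\begin{equation}\label{eq:withh}
\P(Z=n)\sim\E\bigl[h(U)F(U+(d-1)n)\bigr].
\end{equation}
For $L$ we stop at $\sigma_{x/2}$ instead. No time is spent in $\{Y>x\}$ before then, and $Y_{\sigma_{x/2}}\vee x=U\vee x$. So \eqref{eq:last} gives directly
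\begin{equation}\label{eq:withh2}
\P(L>x)\sim\frac1{\rho_+}\E\left[\frac{h(U)}{\Phi(U\vee x)}\right].
\end{equation}

It remains to replace $h$ by $\Phi$. The weights $F(u+x)/F(x)$ and $\Phi(x)/\Phi(u\vee x)$ are at most $1$, and tend to $1$ as $x\to\infty$ for fixed $u$. If $\E[\Phi(U)]<\infty$, dominated convergence lets us replace $h$ by $\rho_+C_0\Phi$ in \eqref{eq:withh} and \eqref{eq:withh2}, with $\rho_+C_0=\E[h(U)]/\E[\Phi(U)]$. If $\E[\Phi(U)]=\infty$, Fatou's lemma shows that bounded values of $U$ contribute negligibly. As $h\sim\Phi$, the same replacement is then valid with $\rho_+C_0=1$. This proves \eqref{eq:Ltail}. It also proves the local estimate, because
\[
|G'(n)|=\rho_-\E\bigl[\Phi(U)\,(kF)(U+(d-1)n)\bigr]\sim\rho_+\E\bigl[\Phi(U)F(U+(d-1)n)\bigr].
\]
Finally, \eqref{eq:mono} gives $G(n+1)\le\sum_{j>n}|G'(j)|\le G(n)$ and $G(n+1)\sim G(n)$, and the tail estimate follows.
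\end{proof}

Since $|G'|$ is monotone, the monotone density theorem \cite[Theorem 1.7.2]{BGT} now shows that
\begin{equation}\label{eq:local}
\P(Z=n)\sim\frac\alpha n\P(Z>n)\quad\text{whenever }\P(Z>x)\text{ is regularly varying with index }-\alpha<0 .
\end{equation}
It therefore suffices to prove the assertions of Theorem \ref{thm:sharp} that concern tails.

\subsection{The subcritical case}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (ii) and of \eqref{eq:Phisub}]
Equation \eqref{eq:ode} says that $xrr'=(\rho_-(D)-r)(\rho_+(D)-r)$, and the last factor is at least $\rho_+-\rho_->0$. Hence $0\le\rho_-(D(x))-r(x)\le Cxr'(x)$, which is integrable with respect to $dx/x$. This proves \eqref{eq:Phisub}. Furthermore $\rho_+(D)/\rho_-(D)=\kappa+O(d-D)$ as $D\to d$, and
\[
\int_1^\infty(d-D(x))\frac{dx}x=\sum_{j\ge1}\P(U>j)\Bigl(1+\frac12+\dots+\frac1j\Bigr).
\]
So $\Phi(x)\sim cx^\kappa$ as soon as $\E[U\ln(1+U)]<\infty$.

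By monotone convergence, $\Phi((d-1)x)G(x)$ and $\Phi(x)G_L(x)$ both tend to $\E[\Phi(U)]\in(0,\infty]$. If $\E[U^\kappa]<\infty$, there is thus $C_1\in(0,\infty)$ such that
\begin{equation}\label{eq:two}
\P(Z>x)\sim C_1x^{-\kappa},\qquad \P(L>x)\sim C_1(d-1)^\kappa x^{-\kappa}.
\end{equation}
Conversely, suppose that $G(x)=O(x^{-\kappa})$. By log-concavity $G(x)\ge\P(U>x)\Phi(x)/\Phi(d\cdot x)$. Hence $\P(U>x)=O(x^{-\kappa})$, and so $\Phi(x)\sim cx^\kappa$. Then $\Phi((d-1)x)G(x)$ is bounded, which gives $\E[U^\kappa]<\infty$.

To identify $C_1$, let $1\le p<\kappa$, so that $\E[L^p]<\infty$. Apply \eqref{eq:weak} to $\varphi(l)=(l\wedge A)^p$ and let $A\to\infty$. The last integrand is dominated by $C(L^p(L'+1)+LL'^{\,p})$, which is integrable. Using \eqref{eq:means}, we get
\begin{equation}\label{eq:mom}
\rho_-(\kappa-p)\,\E[L^p]=\E[U^p]+\la\E[\Delta_p(L,L')].
\end{equation}
Let $a=1+l\vee l'$ and $b=1+l\wedge l'$. Expanding $(l+l'-1)^p$ around the larger of $l$ and $l'$ gives, uniformly in $p\in[1,\kappa]$,
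\[
|\Delta_p(l,l')|\le C(a^{\kappa-1}b^2+ab^\kappa)\le2C(ab)^q,\qquad q=\max\Bigl(\kappa-1,\frac{\kappa+1}2\Bigr)<\kappa .
\]
We may therefore let $p\uparrow\kappa$ on the right of \eqref{eq:mom}, by dominated convergence. By \eqref{eq:two}, the left side tends to $\rho_+C_1(d-1)^\kappa$. This is \eqref{eq:C1}.
\end{proof}

For an integer $p\ge2$, $\Delta_p$ is a polynomial of degree at most $p-1$ in each variable. So when $\kappa$ is an integer, \eqref{eq:mom} computes recursively all the moments needed in \eqref{eq:C1}. For $\kappa=2$ we have $\Delta_2(l,l')=l(1-2l')$ and $\la m(2m-1)=(\la+\rho_-)(\la+\rho_+)/\la=d$, which gives \eqref{eq:k2}.

\begin{proof}[Proof of Theorem \ref{thm:sharp} (iii)]
Here $\E[U^\kappa]=\infty$, so $\E[\Phi(U)]=\infty$ and $C_0=1/\rho_+$. Put $y=(d-1)n$. Since $k\downarrow\kappa$, we have $\Phi(u)/\Phi(u+y)\le(u/(u+y))^\kappa$, and for fixed $\eta>0$ the two sides are equivalent uniformly in $u\ge\eta y$. By Karamata's theorem, $\E[(U/y)^\kappa\ind{U<\eta y}]\le C\eta^{\kappa-\alpha}\P(U>y)$ for large $y$. Hence
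\[
\frac{G(n)}{\P(U>y)}\longrightarrow\int_0^\infty\Bigl(\frac v{1+v}\Bigr)^\kappa\frac{\alpha\,dv}{v^{\alpha+1}}=\frac{\Gamma(\alpha+1)\Gamma(\kappa-\alpha)}{\Gamma(\kappa)} .\qedhere
\]
\end{proof}

\subsection{The critical case}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (i)]
We take $r=r_0$, and show that (a) and (b) are both equivalent to $t\beta(t)\to\theta$. This suffices, since (b) implies (c) by \eqref{eq:local}, and (c) implies (b) by summation.

\emph{Step 1: the integrated tail.} We claim that, for every $\nu$,
\begin{equation}\label{eq:int}
\int_x^\infty\P(Z>y)\,dy\sim\frac{\beta(\ln x)}{\rho_\star}.
\end{equation}
By \eqref{eq:beta}, $\beta(\ln x)$ is slowly varying in $x$. By \eqref{eq:r0},
\[
\sum_{j\ge0}\P(L>j)\bigl(1-(1-1/x)^j\bigr)=\frac{\rho_\star}{\la}\,\beta(\ln x).
\]
Apply the Tauberian theorem for slowly varying tails \cite[Corollary 8.1.7]{BGT} to the probability distribution $(\P(L>j)/m)_{j\ge0}$. It gives $\int_x^\infty\P(L>y)dy\sim\rho_\star\beta(\ln x)/\la$.

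For $0<\eta<1$, splitting according to whether $U\le\eta y$ gives
\[
0\le G_L(y)-G\Bigl(\frac y{d-1}\Bigr)\le C\eta\,G_L(y)+\P(U>\eta y).
\]
Also $D(x)\le\E[U\wedge x]$, so $\int_x^\infty\P(U>y)dy\le d-D(x)\le(d-1)\beta(\ln x)^2$. The integral of $\P(U>\eta y)$ over $[x,\infty)$ is therefore $o(\beta(\ln x))$. As $\eta$ is arbitrary, Theorem \ref{thm:main} and \eqref{eq:Ltail} show that $\P((d-1)Z>y)$ and $\P(L>y)$ have equivalent integrals over $[x,\infty)$. This is \eqref{eq:int}, because $\la(d-1)=\rho_\star^2$.

\emph{Step 2: condition (b).} By \eqref{eq:int}, (b) implies $t\beta(t)\to\theta$. Conversely, assume this limit. Put $q(t)=C_0e^tG(e^t)$ and $\ell(t)=e^{-t}\Phi((d-1)e^t)$. Then $t\dot\ell/\ell\to2\theta$, so $\ell$ is regularly varying with index $2\theta$. The product $q\ell$ is non-decreasing by \eqref{eq:mono}, and $\int_t^\infty q\sim\theta/(\rho_\star t)$ by \eqref{eq:int}. For $a>1$,
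\[
\frac{\theta(1-1/a)}{\rho_\star t}\sim\int_t^{at}q(s)\,ds\ \ge\ q(t)\int_t^{at}\frac{\ell(t)}{\ell(s)}\,ds\sim t\,q(t)\int_1^av^{-2\theta}dv .
\]
Letting $a\downarrow1$ gives $\limsup t^2q(t)\le\theta/\rho_\star$. Integrating over $[t/a,t]$ instead gives the matching lower bound. Hence (b) holds.

\emph{Step 3: condition (a).} The quantity $U-x(1-(1-1/x)^U)$ has mean $d-D(x)$, and lies between $(U-x)_+$ and $\min(U,U^2/x)$. So, for $t>1$,
\[
(1-1/t)\,\E[U\ind{U>te^t}]\le(d-1)\eps(t)\le\E[U\ind{U>e^t/t^3}]+d/t^3 .
\]
Thus (a) is equivalent to $t^2\eps(t)\to\theta(\theta-1)$.

If $t\beta(t)\to\theta$, then \eqref{eq:ric} gives
\[
\int_t^\infty\eps=\int_t^\infty\beta^2-\beta(t)+\frac{\beta(t)^2}2=\frac{\theta(\theta-1)+o(1)}t ,
\]
and $t^2\eps(t)\to\theta(\theta-1)$ because $\eps$ is monotone.

Conversely, assume the latter limit, which forces $\theta\ge1$. The function $v(t)=t\beta(t)$ satisfies $\liminf v\ge1$ by \eqref{eq:beta}, and by \eqref{eq:ric},
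\[
(1-\beta)\,t\dot v=(1-\beta)v-v^2+t^2\eps=(\theta-v)(v+\theta-1)+o(1+v).
\]
Given $\eta>0$, there is thus $c>0$ such that, for large $t$, we have $\dot v\le-c/t$ whenever $v\ge\theta+\eta$, and $\dot v\ge c/t$ whenever $v\le\theta-\eta$. Since $\int^\infty dt/t=\infty$, it follows that $v\to\theta$.
\end{proof}

We can now justify the comment after Theorem \ref{thm:main}. Suppose that $\E[\Phi(U)]<\infty$. If $\la<\la_c$, then $\E[U^\kappa]<\infty$. If $\la=\la_c$, then $k(e^t)-1\ge2\beta(t)$ and \eqref{eq:beta} give $\Phi(x)\ge cx\ln^2x$ for large $x$, so (a) holds with $\theta=1$.

\section{Birth-and-assassination process}\label{sec:BA}

We remove the infinite branching by the classical first-child/next-sibling encoding of trees. Label the potential children of $u$ by $u1,u2,\dots$ in order of birth. Take i.i.d.\ exponential variables $\mathcal E'_u$ of parameter $\la$, and put
\[
V(\emptyset)=0,\qquad V(u1)=V(u)+\mathcal K_u-\mathcal E'_{u1},\qquad V(u(i+1))=V(ui)-\mathcal E'_{u(i+1)} .
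\]
Then $V(u)$ is the time from the birth of $u$ to the death of its parent, and $u$ is born if and only if $V\ge0$ along its ancestral line \cite[Theorem 6]{K}.

Now declare that the two successors of a label are its first child and its next sibling. The ancestor receives a fictitious next sibling, whose position is negative. Elder siblings have larger positions, so the condition for being born is unchanged in this new genealogy. Hence $N$ is the total progeny of a \emph{binary} branching random walk started from $0$ and killed below $0$. Its two displacements are independent, and distributed as $\mathcal K-\mathcal E'$ and $-\mathcal E'$. Its logarithmic generating function is
\[
\psi(t)=\ln\frac{\la(1+\phi(t))}{\la+t},\qquad t>-\la,
\]
and has the sign of $\la\phi(t)-t$.

If $\psi(t_\star)=0$, let $(S_i)$ be, under $\Q_x$, the random walk started from $x$ whose step law is the intensity of the displacements multiplied by $e^{t_\star y}$. Let $\tau=\inf\{i:S_i<0\}$. We use the following case of \cite[Theorems 1 and 2, Lemma 2]{AHZ}. Consider a binary killed branching random walk started from $0$, whose displacements are non-lattice and can be positive.
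\begin{itemize}
\item If $\psi(t_\star)=\psi'(t_\star)=0$ with $t_\star>0$, and $\psi$ is finite near $[0,t_\star]$, then the tail of the total progeny is equivalent to $(\Q_0[e^{-t_\star S_\tau}]-1)/(n\ln^2n)$.
\item If $\psi$ has two positive zeros $t_-<t_+$ and is finite near $[0,t_+]$, then this tail is equivalent to $Cn^{-t_+/t_-}$ for some $C>0$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:BA}]
Assertion (ii) is now immediate. In (i), $t_\star$ is an interior minimum of $\psi$, with value $0$. A step of $S$ is a non-negative variable minus an independent exponential variable of parameter $\la+t_\star$. By lack of memory, $-S_\tau$ is exponential with this parameter, and $\Q_0[e^{-t_\star S_\tau}]-1=t_\star/\la$.

In (iii), the steps of $S$ are integrable, with mean $(\la\E[\mathcal Ke^{t_\star\mathcal K}]-1)/(\la+t_\star)<0$. So $\Q_0[\tau]<\infty$. By transience, the mean number of visits to a unit interval is uniformly bounded, and hence
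\[
A:=\sup_{x\ge0}\Q_x\Bigl[\sum_{i<\tau}e^{-t_\star S_i}\Bigr]<\infty .
\]
By the many-to-one formula, the mean total progeny started from $x$ is at most $Ae^{t_\star x}$. Fix a vertex at generation $i$ of the binary tree, and condition on the positions $0=s_0,\dots,s_i$ along its ancestral line, all non-negative. Summing over this line and the subtrees attached to it, the conditional mean of $N$ is at most $(1+A)\sum_{j\le i}e^{t_\star s_j}$. Write $N\ln N$ as the sum of $\ln N$ over the surviving vertices. Jensen's inequality and the many-to-one formula give
\[
\E[N\ln N]\le\Q_0\Bigl[\sum_{i<\tau}e^{-t_\star S_i}\Bigl(\ln(1+A)+\sum_{j=1}^i\bigl(1+t_\star|S_j-S_{j-1}|\bigr)\Bigr)\Bigr].
\]
Exchange the sums, and use the Markov property at time $j$ and then Wald's identity. The right side is at most $A\ln(1+A)+A\,\Q_0[\tau]\,(1+t_\star\Q_0[|S_1|])$, which is finite. A tail of order $1/(n\ln^2n)$ would make $\E[N\ln N]$ infinite.

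For an example, let $\mathcal K=1/2$ with probability $1-p$, and otherwise let $\mathcal K$ have density proportional to $y^{-3}e^{-y}$ on $[1,\infty)$. Then $\phi=\infty$ on $(1,\infty)$, and $\phi'(1-)<\phi(1)$ if $p>0$ is small. With $\la=1/\phi(1)$, convexity shows that the assumptions of (iii) hold with $t_\star=1$.
\end{proof}

\section{Proof of the technical estimates}\label{sec:tech}

We return to the notation of Section \ref{sec:CE}.

\begin{proof}[Proof of Proposition \ref{prop:h}]
By Lemma \ref{lem:prop}, we may take $r=r_0$. The generator of $Y$ is
\[
\mathcal A\Psi(l)=\la\E\bigl[(l+L)\chi(l,L)\Psi(l+L-1)\bigr]-(1+\la l)\Psi(l).
\]
We measure errors by $\delta(x)=\E[\min(x,(L+1)^2/x)]$. This function tends to $0$ at infinity, and $\int_0^\infty\delta(x)\,dx/x=2(m+1)<\infty$. Since $x\delta(x)$ is non-decreasing and $\delta(x)/x$ is non-increasing, $\delta$ is locally Lipschitz and $x|\delta'(x)|\le\delta(x)$ almost everywhere. For an integer $l\ge1$,
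\[
\delta(l)=l\,\P(L\ge l)+\frac1l\,\E[(L+1)^2\ind{L<l}].
\]
As $l(1-(1-1/l)^L)$ lies in both $[0,l]$ and $[L-L^2/l,L]$, \eqref{eq:r0} gives
\begin{equation}\label{eq:trunc}
\la\E[L\ind{L<l}]=\la+r(l)+O(\delta(l)).
\end{equation}

For a constant $A>0$, let
\[
\Psi_\pm(x)=\Phi(x)\exp\Bigl(\pm A\int_x^\infty\delta(y)\frac{dy}y\Bigr),\qquad k_\pm(x)=\frac{x\Psi_\pm'(x)}{\Psi_\pm(x)}=k(x)\mp A\delta(x).
\]
Then $\Psi_-\le\Phi\le\Psi_+$ and $\Psi_\pm\sim\Phi$. Beyond a threshold depending on $A$, we have $|k_\pm|\le\kappa+1$ and $x|k_\pm'|\le1$ almost everywhere. For large $l$, Taylor's formula thus gives
\[
\frac{\Psi_\pm(l+j)}{\Psi_\pm(l)}=1+k_\pm(l)\frac jl+O\Bigl(\frac{j^2}{l^2}\Bigr),\qquad-1\le j\le l,
\]
with an implied constant independent of $A$. Inserting this and \eqref{eq:trunc} into the generator,
\begin{align*}
\frac{\mathcal A\Psi_\pm(l)}{\Psi_\pm(l)}&=\la\E[L\ind{L<l}]\,(1+k_\pm(l))-\la k_\pm(l)-1+O(\delta(l))\\
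&=r(l)k_\pm(l)-(1-\la-r(l))+O(\delta(l))\ =\ \mp A\,r(l)\delta(l)+O(\delta(l)),
\end{align*}
again with constants independent of $A$. We can therefore fix $A$, and then $l_0\ge1$, so that $\mathcal A\Psi_+(l)\le0\le\mathcal A\Psi_-(l)$ for all $l>l_0$.

For $a>2l_0$, let $h_a(l)=\E_l[\Phi(Y_{\sigma_a})]$ and $w_a=\max_{l\le l_0}h_a(l)<\infty$. Stop $Y$ when it leaves $(l_0,a)$. Only finitely many states are involved, so optional stopping gives
\begin{equation}\label{eq:sandwich}
\Psi_-(l)-\Phi(l_0)\le h_a(l)\le\Psi_+(l)+w_a,\qquad l>l_0 .
\end{equation}
Started in $[0,l_0]$, the chain is killed before its first move with probability at least $p=\rho_+/(1+\la l_0)$, and it can leave $[0,l_0]$ only into $(l_0,2l_0]$. Hence
\[
w_a\le(1-p)\Bigl(\max_{l\le2l_0}\Psi_+(l)+w_a\Bigr),
\]
so $w_a$ is bounded uniformly in $a$. By \eqref{eq:sandwich},
\[
\eta_a:=\sup_{l\ge a}\ \sup_{b>2l_0}\Bigl|\frac{h_b(l)}{\Phi(l)}-1\Bigr|\ \mathop{\longrightarrow}_{a\to\infty}\ 0 .
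\]
For $b\ge a$, the Markov property gives $h_b(l)=\E_l[h_b(Y_{\sigma_a})]$, and so $|h_b(l)-h_a(l)|\le\eta_ah_a(l)$. Therefore $h(l)=\lim_{b\to\infty}h_b(l)$ exists and is finite, and $h\sim\Phi$. Since $Y_{\sigma_a}$ takes finitely many values under $\P_l$, we may pass to the limit to get $h(l)=\E_l[h(Y_{\sigma_a})]$ for every $a>0$.

Finally, $L$ is unbounded, so $\P_\nu(\sigma_a<\infty)>0$ for every $a$ by Proposition \ref{prop:green}. Taking $a$ large gives $\E[h(U)]=\E_\nu[h(Y_{\sigma_a})]>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:last}]
Let $(y_i,z_i)_{i\ge0}$ be the discrete-time chain started from $(l,0)$ which is never killed and which, from $(y,z)$, merges with a cluster $\xi'$ of law $(y+l')\mu(\xi')/(y+m)$. The jump chain of the tagged cluster is obtained by killing it. Given $(y_j,z_j)_{j\ge0}$, the probability of surviving $i$ steps is
\[
\pi_i=\prod_{j<i}\Bigl(1-\frac{\rho_+}{1+\la y_j}\Bigr)\chi(y_j,\,y_{j+1}-y_j+1).
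\]
Therefore
\begin{equation}\label{eq:sums}
g(l,n)=\E\sum_{i\le n}\frac{\pi_i\ind{z_i=n}}{1+\la y_i},\qquad \bar g(l,x)=\E\sum_{i\ge0}\frac{\pi_i\ind{y_i>x}}{1+\la y_i}.
\end{equation}
Fix $B$ such that $n\le Bl$. We write $o_\P(\cdot)$ for estimates in probability as $l\to\infty$.

\emph{Step 1: law of large numbers.} Since $m>1$, there is $s\in(0,1)$ with $H(s)\le s$. Then $(yH(s)/s+H'(s))/(y+m)\le1$, so $s^{y_i}$ is a supermartingale, and $\P(\inf_iy_i\le l/2)\le s^{l/2}$. This event contributes at most $(Bl+1)s^{l/2}$ to the terms $i\le Bl$ of \eqref{eq:sums}. Outside it every term is at most $2/(\la l)$, which justifies the uses of bounded convergence below.

From $(y,z)$, the cluster $\xi'$ has law $\mu$ with probability $y/(y+m)$. Otherwise it has law $l'\mu(\xi')/m$, and we call the step \emph{special}. Draw the clusters successively from two i.i.d.\ sequences with these laws. As long as $y_i>l/2$, a step is special with probability at most $2m/l$. So the number of special steps among the first $Bl$ is tight, and so is their total size. The strong law of large numbers and \eqref{eq:means} give, uniformly in $i\le Bl$,
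\begin{equation}\label{eq:lln}
y_i=l+\frac{\rho_-}\la\,i+o_\P(l),\qquad z_i=\frac i{\rho_+}+o_\P(l).
\end{equation}
In particular the largest of these increments is $o_\P(l)$, so with high probability all the factors $\chi$ equal $1$. Taking logarithms in the product, we get, uniformly in $i\le Bl$,
\begin{equation}\label{eq:pi}
\pi_i=\Bigl(1+\frac{\rho_-i}{\la l}\Bigr)^{-\kappa}+o_\P(1).
\end{equation}

\emph{Step 2: the function $\bar g$.} By \eqref{eq:lln} and \eqref{eq:pi}, the terms $i\le Bl$ of the second sum in \eqref{eq:sums} contribute
\[
\frac1{\rho_-}\int_1^{1+\rho_-B/\la}\ind{v>x/l}\,\frac{dv}{v^{\kappa+1}}+o(1).
\]
The mean lifetime of the tagged cluster is at most $1/\rho_+$ from any state. So the other terms contribute at most $\E[\pi_{\lfloor Bl\rfloor}]/\rho_+=O(B^{-\kappa})+o(1)$. Letting $B\to\infty$ gives the estimate for $\bar g$.

\emph{Step 3: the function $g$.} We claim that $(z_i)$ visits $n$ with probability tending to $\rho_+$. By \eqref{eq:lln}, there are integers $j=j(l)\to\infty$ with $j=o(l)$ such that, with high probability, the first $Bl$ increments of $z$ are all at most $j/2$. Let $I\le n$ be the first index with $z_I\ge n-j$. With high probability,
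\[
\min(n,j/2)\le n-z_I\le j\qquad\text{and}\qquad y_I\ge3l/4 .
\]
As $z$ increases by at least $1$ at each step, the next $j$ steps then decide whether $n$ is visited. The probability that one of them is special is $O(j/l)$. Up to an error $o(1)$, we may thus replace their increments by i.i.d.\ copies of $Z$, independent of the past. The law of $Z$ is aperiodic because $\P(Z=1)>0$, and $n-z_I\to\infty$ in probability. The discrete renewal theorem gives the limit $1/\E[Z]=\rho_+$, as claimed.

The visit, if it occurs, is unique. By \eqref{eq:lln} it takes place at an index $i=\rho_+n+o_\P(l)$. Since $\rho_-\rho_+=\la(d-1)$, at this index
\[
y_i=l+(d-1)n+o_\P(l),\qquad \pi_i=\Bigl(\frac l{l+(d-1)n}\Bigr)^\kappa+o_\P(1).
\]
By \eqref{eq:sums} and bounded convergence, $g(l,n)\sim(\rho_+/\la)\,l^\kappa(l+(d-1)n)^{-\kappa-1}$. This is the required estimate, because $\rho_+/\la=(d-1)/\rho_-$.
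\end{proof}

\end{document}
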